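\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\ud{\uparrow\downarrow}
\def\sp{\sigma\sigma'}
\def\kv{{\bf k}}
\def\pv{{\bf p}}
\def\xv{{\bf x}}
\def\Qv{{\bf Q}}
\def\Rv{{\bf R}}
\def\Gv{{\bf G}}
\begin{document}
\title{Pair distribution function of the spin-polarized electron gas:\\
A spin-resolved model, positive in real and reciprocal space at all densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give explicit formulas for the spin-resolved pair distribution functions of the three-dimensional uniform electron gas at every density parameter $r_s$ and spin polarization $\zeta$. We prove that they are nonnegative and that their structure-factor matrix is positive semidefinite. They also obey the normalization of each spin channel, both cusp conditions, and the plasmon and energy sum rules. The only input needed is the total correlation energy. At high density they reproduce the complete first-order pair functions and the random-phase screening functions, for every $\zeta$. At low density their spin sum tends to the pair function of the bcc Wigner crystal. We show that the all-density model of Gori-Giorgi and Perdew fails in both limits: its structure factor becomes negative at low density, and at partial polarization its correlation part divided by $r_s$ diverges logarithmically as $r_s\to0$. We also derive a cubic small-wavevector term in the coupling-constant-averaged structure factor, which that model omits. Our construction can be applied to an existing fit, and in the metallic range it leaves the fit unchanged wherever the fit already obeys the constraints.
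\end{abstract}
\maketitle

\section{Introduction, definitions, and outline}

In a uniform electron gas, the density of pairs with spins $\sigma,\sigma'$ and separation $u$ is $n_\sigma n_{\sigma'}g_{\sp}$. This defines the pair-distribution functions $g_{\sp}$, which depend on $r_s$ and on $\zeta$. We give energies per electron in Hartree. All other quantities are scaled: distances are $x=u/r_s$, wavevectors are in units of $1/r_s$, and frequencies are in units of $1/r_s^2$. Then
\[
n=\frac{3}{4\pi},\quad n_\sigma=p_\sigma n,\quad p_{\uparrow,\downarrow}=\frac{1\pm\zeta}{2},\quad k_\sigma=(6\pi^2n_\sigma)^{1/3},\quad v(k)=\frac{4\pi r_s}{k^2},\quad \omega_p=\sqrt{3r_s}.
\]
We write $h=g-1$ and denote Fourier transforms by a hat. The structure-factor matrix and the spin sums are
\begin{equation}
S_{\sp}=\delta_{\sp}+\sqrt{n_\sigma n_{\sigma'}}\,\hat h_{\sp},\qquad
g=\sum_{\sp}p_\sigma p_{\sigma'}g_{\sp},\qquad
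S=\sum_{\sp}\sqrt{p_\sigma p_{\sigma'}}\,S_{\sp}.
\end{equation}
For $|\zeta|=1$ only the occupied spin is kept. Without interaction,
\begin{equation}
g^x_{\sp}=1-\delta_{\sp}F(k_\sigma x)^2,\qquad F(y)=\frac{3(\sin y-y\cos y)}{y^3}.
\end{equation}
Density functional theory uses the coupling-constant average at fixed $x$,
\begin{equation}
\overline g_{\sp}(r_s,x)=\frac1{r_s}\int_0^{r_s}g_{\sp}(r_s',x)\,dr_s'.
\end{equation}

Analytic models of these functions were given by Perdew and Wang,\cite{PW} and by Gori-Giorgi, Sacchetti, and Bachelet.\cite{GSB} The model of Gori-Giorgi and Perdew\cite{GP} (GP) was designed for all $r_s$ and $\zeta$, and has been used to build nonlocal functionals.\cite{WDA} It is the closest earlier work. Its spin resolution needs spin-resolved energies, for which an interpolation was supplied later.\cite{GP04} Integral-equation theories\cite{DAPT} and Quantum Monte Carlo\cite{SND} (QMC) give the pair functions numerically at chosen densities. We know of no earlier formula that has been shown to be positive in both real and reciprocal space at all densities while obeying the sum rules.

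We construct such a formula from two functions. A \emph{trial} function obeys all the linear constraints and is exact at high density. A \emph{reference} function obeys the same constraints and is strictly positive in both spaces. The model adds to the first just enough of the second to ensure positivity, and passes over to the second at very low density. We model $g$ itself and obtain $\overline g$ by integration, which preserves positivity.

Section~\ref{sec_prop} lists the constraints, describes where earlier models fail, and states our result. Sections~\ref{sec_trial} and~\ref{sec_ref} build the two functions, and Sec.~\ref{sec_pos} combines them. Section~\ref{sec_res} treats the different density regimes, and Sec.~\ref{sec_conc} concludes.

\section{Exact properties, and limitations of previous models}
\label{sec_prop}

\subsection{Constraints}

We require six properties.
\begin{enumerate}
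\item[(i)] $g_{\sp}(x)\ge0$.
\item[(ii)] The matrix $S_{\sp}(k)$ is positive semidefinite. This is necessary because it is the covariance matrix of the Fourier components of the spin densities.\cite{KLS,TS}
\item[(iii)] Each hole is normalized: $S_{\sp}(k\to0)=0$.
\item[(iv)] The Pauli and cusp conditions\cite{cusp} hold. For some $A$ and $C_\sigma$,
\[
g_{\ud}=A(1+r_sx)+O(x^2),\qquad g_{\sigma\sigma}=C_\sigma x^2(1+\tfrac12r_sx)+O(x^4).
\]
\item[(v)] The plasmon sum rule holds with no cubic term:\cite{iwa} $S=\gamma k^2+O(k^4)$, where $\gamma=(12r_s)^{-1/2}$.
\item[(vi)] The hole has the prescribed potential energy $v_{xc}=\epsilon_x+v_c$:
\begin{equation}
U[g]\equiv\frac n2\int\frac{h(x)}{x}\,d^3x=\frac1\pi\int_0^\infty(S-1)\,dk=U(r_s),\qquad
U(r_s)\equiv r_sv_{xc}=\frac{\partial(r_s^2\epsilon_{xc})}{\partial r_s}.
\end{equation}
\end{enumerate}
We call (iii)--(vi) the linear constraints. All six survive convex combinations. For any $g$ we denote the $k^2$ coefficient of $S$ by $\gamma[g]$.

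Let $U_M=-0.895929\ldots$ be the Madelung constant of the bcc lattice.\cite{CM} We use the following conditions on the input energy.
\begin{enumerate}
\item[(E1)] $U(r_s)$ is continuous and $U_M<U(r_s)\le-\frac14$.
\item[(E2)] $v_c=v_c^{\rm RPA}+2\epsilon_{2x}+o(1)$ as $r_s\to0$.
\item[(E3)] $U(r_s)\to U_M$ as $r_s\to\infty$.
\end{enumerate}
Condition (E2) is the Gell-Mann--Brueckner expansion.\cite{GMB} In it RPA denotes the random-phase approximation, and $\epsilon_{2x}$ is the second-order exchange energy.\cite{OMS} The upper bound in (E1) is harmless, since $r_s\epsilon_x<-0.45$ and $v_c<0$. The lower bound is almost necessary: the argument of Lieb and Narnhofer\cite{LN} gives $U\ge-0.9$ from (i) and (ii) alone. A fit to QMC energies can be made to meet all three conditions by joining it to the known expansions at the two ends. Recent fits are built around those expansions.\cite{RN}

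\subsection{Previous models}

The models of Refs.~\onlinecite{PW} and~\onlinecite{GSB} break down at high and at low density, as documented in Ref.~\onlinecite{GP}. The GP model enforces (i) at low density, but it does not enforce (ii). In Appendix~\ref{app_GP} we derive two defects of that model from its published formulas.

First, for $\zeta=0$ and $r_s\to\infty$, its averaged structure factor tends to
\begin{equation}
\overline S^{\,\rm GP}_\infty=-6.6\,(k/k_F)^4+O(k^6).
\label{eq_neg}
\end{equation}
Thus, for all sufficiently large $r_s$, the model assigns a negative variance to some density fluctuations. It then describes no ensemble of electrons.

Second, write $\epsilon_c\simeq c_0(\zeta)\ln r_s$ at high density, and let $\phi=[(1+\zeta)^{2/3}+(1-\zeta)^{2/3}]/2$. At fixed $x$ the GP correlation function contains a term proportional to
\begin{equation}
[\phi^3c_0(0)-c_0(\zeta)]\,r_s\ln r_s .
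\label{eq_log}
\end{equation}
The bracket vanishes for $\zeta=0$ and $\pm1$, but is small and nonzero at partial polarization.\cite{GP,WP} The true correlation function at fixed $x$ is of order $r_s$.\cite{RPR}

\subsection{Statement of the result}

Fix $\zeta\in[-1,1]$ and an input obeying (E1). The functions defined by Eq.~(\ref{eq_model}) below have these properties.

\textbf{(A)} They satisfy (i)--(vi) at every $r_s>0$.

\textbf{(B)} If (E2) holds, then as $r_s\to0$,
\begin{equation}
g_{\sp}=g^x_{\sp}+r_sg^{(1)}_{\sp}+o(r_s)\quad\text{uniformly in }x,
\label{eq_HD}
\end{equation}
where $g^{(1)}_{\sp}$ is the exact first-order function. On the screening scale $k=O(\sqrt{r_s})$, where $S^{\rm RPA}_{\sp}$ is of order $\sqrt{r_s}$, we have $S_{\sp}=S^{\rm RPA}_{\sp}+O(r_s^{3/2})$.

\textbf{(C)} If (E3) holds, then as $r_s\to\infty$ the spin sum $g$ converges weakly to the spherically averaged pair function of the bcc lattice.

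\textbf{(D)} If (E2) holds, then at every $r_s$,
\begin{equation}
\overline S=\frac{k^2}{\omega_p}+\frac{I(\zeta)}{\pi\omega_p^2}\,k^3+o(k^3),\qquad
I(\zeta)=\int_0^\infty\ln\frac{\nu^2\Pi_0(\nu)}{n}\,d\nu<0,
\label{eq_cubic}
\end{equation}
where $\Pi_0(\nu)=\sum_\sigma[k_\sigma-\nu\arctan(k_\sigma/\nu)]/2\pi^2$.

\section{Trial function}
\label{sec_trial}

\subsection{Long-range and first-order parts}

Let $L_\sigma$ be the set of $\pv$ with $p<k_\sigma<|\pv+\kv|$, and let $\Delta=\kv\cdot\pv+k^2/2$. The Lindhard function at imaginary frequency is
\begin{equation}
\Pi_\sigma(k,\omega)=\int_{L_\sigma}\frac{d^3p}{(2\pi)^3}\frac{2\Delta}{\Delta^2+\omega^2},\qquad \Pi=\Pi_\uparrow+\Pi_\downarrow .
\end{equation}
On $L_\sigma$ we have $0<\Delta\le\Delta_m\equiv k\max_\sigma k_\sigma+k^2/2$. Together with the $f$-sum rule, this gives
\begin{equation}
\frac{n_\sigma k^2}{\omega^2+\Delta_m^2}\le\Pi_\sigma\le\frac{n_\sigma k^2}{\omega^2}.
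\label{eq_Pi}
\end{equation}
The spin-resolved RPA structure factor is
\begin{equation}
S^{\rm RPA}_{\sp}=\frac{1}{\pi\sqrt{n_\sigma n_{\sigma'}}}\int_0^\infty\left[\delta_{\sp}\Pi_\sigma-\frac{v\,\Pi_\sigma\Pi_{\sigma'}}{1+v\Pi}\right]d\omega .
\label{eq_RPA}
\end{equation}
The bracket is the inverse of ${\rm diag}(1/\Pi_\sigma)+vJ$, where all entries of $J$ equal 1. Since $0\le J\le2$, Eq.~(\ref{eq_Pi}) gives the matrix inequalities
\begin{equation}
\frac{k^2}{2\sqrt{\Delta_m^2+6r_s}}\le \big(S^{\rm RPA}_{\sp}\big)\le \big(S^x_{\sp}\big).
\label{eq_lower}
\end{equation}
The spin sum is $(\pi n)^{-1}\int_0^\infty\Pi\,(1+v\Pi)^{-1}d\omega$. By Eq.~(\ref{eq_Pi}) it lies between $k^2/(2\sqrt{\Delta_m^2+\omega_p^2})$ and $k^2/2\omega_p$. The RPA therefore obeys (iii) and (v).

First-order perturbation theory gives a direct and an exchange term,\cite{RPR,Zie}
\[
\sqrt{n_\sigma n_{\sigma'}}\,\hat g^{(1)}_{\sp}=-Y_{\sp}+\delta_{\sp}X_\sigma .
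\]
With $\Qv=\kv+\pv+\pv'$, they are
\begin{equation}
Y_{\sp}=\frac{8\pi}{\sqrt{n_\sigma n_{\sigma'}}}\int_{L_\sigma}\!\int_{L_{\sigma'}}\frac{d^3p\,d^3p'}{(2\pi)^6}\frac{1}{k^2\,\kv\cdot\Qv},\qquad
X_\sigma=\frac{8\pi}{n_\sigma}\int_{L_\sigma}\!\int_{L_\sigma}\frac{d^3p\,d^3p'}{(2\pi)^6}\frac{1}{Q^2\,\kv\cdot\Qv}.
\label{eq_XY}
\end{equation}
The direct term is the first-order part of Eq.~(\ref{eq_RPA}). We add the exchange term, cut off inside the screening wavevector, and define a base function $g^b_{\sp}$ by
\begin{equation}
S^b_{\sp}=S^{\rm RPA}_{\sp}+\delta_{\sp}\,r_sX_\sigma(k)\,\frac{k^4}{k^4+r_s^2}.
\label{eq_base}
\end{equation}
Appendix~\ref{app_est} shows that $0\le X_\sigma\le Ck/(1+k)^5$. Hence $S^b$ also obeys (iii), (v), and the lower bound in Eq.~(\ref{eq_lower}). The same Appendix shows that
\begin{equation}
g^b_{\sp}=g^x_{\sp}+r_sg^{(1)}_{\sp}+f_{\sp},
\label{eq_split}
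\end{equation}
where $f_{\sp}$ is even in $x$ and has four continuous derivatives. As $r_s\to0$, $f_{\sp}$ and these derivatives are uniformly $O(r_s^2|\ln r_s|)$. Near the origin,
\begin{equation}
g^b_{\ud}=b_0^{\ud}+r_sx+O(x^2),\qquad
g^b_{\sigma\sigma}=b_0^{\sigma}+b_2^{\sigma}x^2+\tfrac1{10}r_sk_\sigma^2x^3+O(x^4),
\label{eq_taylor}
\end{equation}
with $b_0^\sigma=f_{\sigma\sigma}(0)$.

\subsection{Short-range part and sum rules}

We choose the coefficients in (iv) to be
\begin{equation}
A=\exp(b_0^{\ud}-1),\qquad C_\sigma=\tfrac15k_\sigma^2\exp(5b_2^\sigma/k_\sigma^2-1).
\label{eq_AC}
\end{equation}
Any other positive continuous choice may be used, provided it agrees with $b_0^{\ud}$ and $b_2^\sigma$ up to $o(r_s)$. This allows on-top data from QMC\cite{SND} or from the Overhauser model\cite{GP01} to be included.

Let $\eta(x)=e^{-x^2}(1+x^2+\frac12x^4)$, the form of cutoff used by GP. The trial function is $g^t_{\sp}=g^b_{\sp}+\nabla^4\varphi_{\sp}$, where
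\begin{equation}
\varphi_{\sp}=\eta(x)\left[\beta x^2+\sum_{j=0}^3\frac{d_j^{\sp}\,x^{j+4}}{(j+2)(j+3)(j+4)(j+5)}\right].
\label{eq_phi}
\end{equation}
In this form the constraints decouple, for three reasons.
\begin{itemize}
\item The transform of $\nabla^4\varphi$ is $k^4\hat\varphi$, so (iii) and (v) are unaffected.
\item Since $\eta=1+O(x^6)$, we have $\nabla^4\varphi=\sum_jd_jx^j+O(x^4)$.
\item The added energy is $-2\pi n\nabla^2\varphi(0)=-9\beta$.
\end{itemize}
Conditions (iv) and (vi) are therefore met by
\begin{align}
(d_0,d_1,d_2,d_3)^{\ud}&=\big(A-b_0^{\ud},\ r_s(A-1),\ 0,\ 0\big),\nonumber\\
(d_0,d_1,d_2,d_3)^{\sigma\sigma}&=\big(-b_0^\sigma,\ 0,\ C_\sigma-b_2^\sigma,\ \tfrac12r_s(C_\sigma-\tfrac15k_\sigma^2)\big),\label{eq_d}\\
\beta&=\big(U[g^b]-U(r_s)\big)/9.\nonumber
\end{align}
The trial function thus obeys all the linear constraints at every density.

\section{Reference function}
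\label{sec_ref}

We first build a spin-summed function that obeys (i)--(iii), (v), and (vi), and is $O(x^4)$ at the origin. It then obeys (iv) with $A=C_\sigma=0$. The main difficulty is to reach energies arbitrarily close to $U_M$ with a hole that decays.

\subsection{Three operations that preserve positivity}

Suppose that $g\ge0$, $S\ge0$, and $S(0)=0$. Each of the following operations preserves these three properties.

\emph{Dilution.} For $\mu\ge1$, replace $h(x)$ by $\mu^{-3}h(x/\mu)$. Then $h\ge-1$ still holds, $S(k)$ becomes $S(\mu k)$, and $U$ is divided by $\mu$.

\emph{Smearing.} Convolve $h$ with the probability density $\rho_a$ whose transform is $F(ak)^2$. It is supported in $x\le2a$. Then $S$ becomes $1-F(ak)^2+F(ak)^2S$. This is the familiar effect of independent random displacements.\cite{Gab}

\emph{Digging.} For $0\le b(x)\le1$, put $m=n\int gb\,d^3x$ and $\lambda=(1+m)^{1/3}$. Replace $g(x)$ by $g(\lambda x)[1-b(\lambda x)]$. The new structure factor is
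\begin{equation}
\lambda^{-3}\left[S(k/\lambda)+m-n\,\widehat{gb}(k/\lambda)\right].
\label{eq_dig}
\end{equation}
It vanishes at $k=0$. It is at least $\lambda^{-3}S(k/\lambda)$, because $gb\ge0$ implies $|n\widehat{gb}|\le m$. The energy and the $k^2$ coefficient become
\begin{equation}
\lambda^{-2}\Big(U[g]-\frac n2\int\frac{gb}{x}\,d^3x\Big),\qquad
\lambda^{-5}\Big(\gamma[g]+\frac n6\int gb\,x^2\,d^3x\Big).
\label{eq_dig2}
\end{equation}

\subsection{Damped lattice}

Let $\Rv$ run over the bcc lattice of density $n$, and $\Gv$ over its reciprocal lattice. Their shortest nonzero vectors have lengths $1.759$ and $4.375$. For $0<\kappa\le1$, put $D_\kappa(x)=F(\kappa x)^4$ and
\begin{equation}
n\,h_1(\xv)=D_\kappa(x)\Big[\sum_{\Rv\ne0}\delta(\xv-\Rv)-n\Big].
\end{equation}
Since $0\le D_\kappa\le1$, we have $g_1\ge0$. Poisson summation gives
\begin{equation}
S_1(\kv)=n\sum_{\Gv\ne0}\hat D_\kappa(\kv-\Gv).
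\end{equation}
The function $\hat D_\kappa/(2\pi)^3$ is a fourfold convolution of uniform balls. It is therefore a radial probability density supported in $k\le4\kappa$. Hence $S_1\ge0$, and $S_1=0$ for $k<0.37$.

Dilute $h_1$ by $\mu$, smear it with $a\le\frac12$, and average over directions. The resulting function $g_2$ is continuous and strictly positive, with $h_2=O(x^{-8})$ and $\gamma[g_2]=a^2/5$. For $x\le a$ no lattice peak contributes, because $3a<1.759$, so $g_2\le1$ there.

Now dig with $b_a(x)=(1-x^4/a^4)^2$ for $x<a$ and $b_a=0$ otherwise. Call the result $g^L$. It is $O(x^4)$ at the origin and positive for $x>0$, and $S^L>0$ for $k>0$. The integrals in Eqs.~(\ref{eq_dig}) and~(\ref{eq_dig2}) obey
\begin{equation}
m\le a^3,\qquad \frac n2\int\frac{g_2b_a}{x}\,d^3x\le\frac34a^2,\qquad
\gamma[g^L]\le\frac{a^2}5+\frac{a^5}{10}\le\frac{17}{80}a^2 .
\label{eq_bounds}
\end{equation}

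\subsection{Sum rules}

To adjust the plasmon coefficient we use a wide hole with $\ell\ge1$,
\begin{equation}
h^W(x)=-b_{1/2}(x)-\frac{73}{77}\,\frac{16}{45\sqrt\pi}\,\frac{x^4}{\ell^7}\,e^{-x^2/\ell^2}.
\end{equation}
Its two terms carry the charges $4/77$ and $73/77$. The second is at most $\frac15\min(x^4,1)$ in magnitude, whereas $1-b_{1/2}\ge\min(16x^4,1)$. Hence $-1\le h^W\le0$, and $g^W=O(x^4)$ at the origin. Since $-nh^W$ is a probability density, $S^W\ge0$. Also $-\frac34\le U[g^W]\le0$, because among such holes the unit step has the lowest energy. Direct integration gives
\begin{equation}
\gamma[g^W]=\frac1{1170}+\frac{73}{132}\,\ell^2 .
\label{eq_gW}
\end{equation}

The spin-summed reference function is
\begin{equation}
g^r=(1-\theta)g^L+\theta g^W .
\end{equation}
We tie its parameters to a single number $\tau>0$:
\begin{equation}
\kappa=\min(\tau,1),\quad \mu=\max(\tau,1),\quad a=\min(\tau,\tfrac12,2\sqrt\gamma),\quad \theta=a^2/16 .
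\end{equation}
The plasmon sum rule requires
\[
\gamma[g^W]=\frac{\gamma-(1-\theta)\gamma[g^L]}{\theta}.
\]
We have $\gamma[g^L]\le\frac{17}{20}\gamma$ and $\theta\le\gamma/4$, so the right-hand side is at least $\frac35$. Equation~(\ref{eq_gW}) then gives a unique $\ell>1$.

It remains to match the energy, which is continuous in $\tau$. Let $W(\kappa,a)$ be the energy of $\rho_a*h_1$, so that $U[g_2]=W(\kappa,a/\mu)/\mu$. Appendix~\ref{app_lat} proves that
\begin{equation}
0\le W(\kappa,a)-W(\kappa,0)\le\tfrac3{10}a^2,\qquad
\lim_{\kappa\to0}W(\kappa,0)=U_M,\qquad W(\kappa,0)>U_M .
\label{eq_W}
\end{equation}
With Eq.~(\ref{eq_bounds}), this gives $U[g^r]\to U_M$ as $\tau\to0$. As $\tau\to\infty$ we have $U[g_2]\to0$, so that
\[
\liminf U[g^r]\ge-\tfrac3{16}-\tfrac3{256}>-\tfrac14 .
\]
By (E1), the equation $U[g^r]=U(r_s)$ has a solution. We take $\tau$ to be the smallest one. Both limits are uniform in $\gamma$, so $\tau$ stays between positive bounds on any compact range of $r_s>0$.

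\subsection{Spin resolution}

For $|\zeta|<1$ we set
\begin{equation}
g^r_{\sp}=g^r\Big[1-\Big(\frac{\delta_{\sp}}{p_\sigma}-1\Big)M(x)\Big],\qquad M(x)=\min(p_\uparrow,p_\downarrow)\,e^{-x^2/L^2}.
\end{equation}
The length $L$ is fixed by $n\int g^rM\,d^3x=1$. The integral increases from $0$ to $\infty$ with $L$, so $L$ exists and is unique. The square bracket is positive, and the spin sum is $g^r$.

In terms of the projector $P_{\sp}=\sqrt{p_\sigma p_{\sigma'}}$, the structure-factor matrix is
\begin{equation}
\big(S^r_{\sp}\big)=S^r\,P+\big[1-n\,\widehat{g^rM}\big](1-P).
\end{equation}
Both eigenvalues vanish at $k=0$ and are positive for $k>0$. The reference function therefore obeys (i)--(vi), with strict inequalities for $x>0$ and $k>0$.

\section{Positivity constraint at all densities}
\label{sec_pos}

Let $\varepsilon\ge0$ be the smallest number for which $g^t+\varepsilon g^r$ and $S^t+\varepsilon S^r$ are nonnegative. Explicitly,
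\begin{equation}
\varepsilon=\max\Big\{0,\ \sup_{x,\sp}\Big(-\frac{g^t_{\sp}}{g^r_{\sp}}\Big),\ \sup_k\,\lambda_{\max}\big[-(S^r)^{-1/2}S^t(S^r)^{-1/2}\big]\Big\},
\label{eq_eps}
\end{equation}
where $S^t$ and $S^r$ here denote the matrices and $\lambda_{\max}$ is the larger eigenvalue.

This number is finite. The function $g^t$ is positive at small $x>0$ by Eq.~(\ref{eq_AC}), and it tends to 1 at large $x$. The matrix $S^t$ is positive at small $k>0$, because the $k^2$ bound of Eq.~(\ref{eq_lower}) dominates the $O(k^4)$ correction. It tends to the identity at large $k$. On the remaining compact ranges, the trial function is bounded and the reference function is bounded away from zero.

Our model is
\begin{equation}
g_{\sp}=(1-w)\,g^t_{\sp}+w\,g^r_{\sp},\qquad w=\max\Big\{\frac{\varepsilon}{1+\varepsilon},\ w_0(r_s)\Big\}.
\label{eq_model}
\end{equation}
Here $w_0$ is 0 for $r_s\le50$, rises linearly to 1 at $r_s=100$, and stays at 1 thereafter. It switches off the weak-coupling part near Wigner crystallization. The two numbers are a convention and play no role in the proofs.

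The linear constraints hold because both ingredients obey them. Moreover,
\[
g=(1-w)(g^t+\varepsilon g^r)+[w-(1-w)\varepsilon]\,g^r,
\]
and both coefficients are nonnegative. The same identity holds for the matrix $S$, which gives (i) and (ii). This proves (A). Mixing with a strictly feasible point is a standard device of convex optimization; the work here lies in finding that point.

\section{Results for the exchange-correlation hole}
\label{sec_res}

\subsection{High density}

The second-order exchange energy is given by $2\epsilon_{2x}=\pi^{-1}\int_0^\infty\sum_\sigma p_\sigma X_\sigma\,dk$. By dominated convergence in Eq.~(\ref{eq_base}),
\[
U[g^b]=r_s\,[\epsilon_x+v_c^{\rm RPA}+2\epsilon_{2x}+o(1)].
\]
Condition (E2) therefore gives $\beta=o(r_s)$. By Eqs.~(\ref{eq_split})--(\ref{eq_AC}) and~(\ref{eq_d}), every $d_j$ is $o(r_s)$ as well. Hence $g^t$ satisfies Eq.~(\ref{eq_HD}), and
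\begin{equation}
\big|S^t_{\sp}-S^b_{\sp}\big|\le o(r_s)\min(k^4,1).
\label{eq_dS}
\end{equation}

We now show that $\varepsilon=0$ for small $r_s$. Below, $c$ and $C$ are positive constants that depend only on $\zeta$.
\begin{itemize}
\item For antiparallel spins, $g^t_{\ud}=1+O(r_s)>0$.
\item For parallel spins, $g^t_{\sigma\sigma}-g^x_{\sigma\sigma}$ is the sum of $r_sg^{(1)}_{\sigma\sigma}$, $f_{\sigma\sigma}$, and $\nabla^4\varphi_{\sigma\sigma}$. None of these has a linear term, and each differs from its value at the origin by at most $Cr_s\min(x^2,1)$. Their sum vanishes at the origin. Since $g^x_{\sigma\sigma}\ge c\min(x^2,1)$, we get $g^t_{\sigma\sigma}\ge0$ for small $r_s$.
\item For $r_s\le1$, Eq.~(\ref{eq_lower}) bounds the matrix $S^b$ below by $c\min(k^2,1)$. This dominates Eq.~(\ref{eq_dS}) for small $r_s$.
\end{itemize}
Thus the model equals $g^t$ for all $r_s$ below some $r_0(\zeta)>0$. Equations~(\ref{eq_base}) and~(\ref{eq_dS}) also give $S_{\sp}-S^{\rm RPA}_{\sp}=O(r_sk)$ for $k\le1$. This proves (B).

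In particular, the Friedel oscillations are retained through first order, and the term~(\ref{eq_log}) does not arise. The correction~(\ref{eq_phi}) changes the potential energy of each spin channel by only $o(1)$. The spin resolution of the correlation energy therefore agrees with perturbation theory through its constant term, although only the total was supplied.

\subsection{Metallic densities}

The GP model is known to agree well with QMC at metallic densities,\cite{GP} and this agreement need not be given up. Section~\ref{sec_pos} applies to any spin-summed trial function that obeys (iii), (v), (vi), and $g'(0)=r_sg(0)$. If $\varepsilon$ is infinite, we set $w=1$.

We may therefore use the spin sum of $g^t$ for $r_s\le\frac12$, the GP function for $r_s\ge1$, and a convex interpolation in between, with a common input energy. The result obeys those four conditions and both positivity conditions at every density, and it keeps the limits (B) and (C) for the spin sum. For $1\le r_s\le50$ it \emph{equals} the GP function wherever that function obeys (i) and (ii).

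Where a correction is needed, it is controlled by the error of the trial function. Let $g^*$ be the exact function, and suppose that for some $\delta\le1$,
\begin{equation}
|g^t-g^*|\le\delta\,(g^*+g^r),\qquad |S^t-S^*|\le\delta\,(S^*+S^r).
\end{equation}
Then $g^t+\delta g^r\ge(1-\delta)g^*\ge0$, and likewise for $S$. For $r_s\le50$ it follows that $w\le\varepsilon\le\delta$. Since $|g^r-g^*|\le g^*+g^r$, the final model obeys both bounds with $2\delta$ in place of $\delta$. Restoring positivity thus at most doubles the error in this norm.

\subsection{Low density}

For $r_s\ge100$ the model is $g^r$. Fix any $\tau_0\in(0,1]$ and let $r_s\to\infty$. Then $\gamma$, $a$, and $\theta$ tend to zero. By Eq.~(\ref{eq_W}), the energy at $\tau=\tau_0$ tends to $W(\tau_0,0)>U_M$. By (E3) it eventually exceeds $U(r_s)$, so the smallest root lies below $\tau_0$.

Hence $\tau\to0$. It follows that $\mu=1$, that $\kappa,a,\theta\to0$, and that $\lambda\to1$. Against continuous test functions of compact support,
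\begin{equation}
g(x)\longrightarrow\frac{1}{4\pi nx^2}\sum_{\Rv\ne0}\delta(x-R),
\end{equation}
independently of $\zeta$. This proves (C). The limit is the pair function of the floating Wigner crystal,\cite{LLS} whose one-electron density is uniform. It is the true limit if the dilute gas crystallizes in the bcc structure, as is generally believed.

\subsection{Coupling-constant average}

Averaging preserves (i)--(iii), and (vi) gives $U[\overline g]=r_s\epsilon_{xc}$. The absence of a cubic term in (v) is not preserved, because the expansion is not uniform as $r_s'\to0$.

For $r_s'\le r_0$ and $k\le1$, Eqs.~(\ref{eq_base}) and~(\ref{eq_dS}) give
\[
|S-S^{\rm RPA}|\le \frac{Cr_s'k^5}{k^4+r_s'^2}+Ck^4 .
\]
The integral of this bound over $r_s'$ is $O(k^4)$. For $r_0\le r_s'\le r_s$, the parameters of the model stay bounded and $a$ stays away from zero, so (v) holds uniformly. Therefore $\overline S=\overline S^{\rm RPA}+O(k^4)$, where
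\begin{equation}
\overline S^{\rm RPA}=\frac{k^2}{\pi\omega_p^2}\int_0^\infty\ln(1+v\Pi)\,d\omega
=\frac{k^2}{\omega_p}+\frac{k^3}{\pi\omega_p^2}\int_0^\infty\ln\frac{1+v\Pi}{1+\omega_p^2/\omega^2}\,d\nu ,\qquad \omega=k\nu .
\end{equation}
The last fraction lies between $\omega^2\Pi/nk^2$ and 1. By Eq.~(\ref{eq_Pi}), its logarithm is bounded in magnitude by $\ln(1+C/\nu^2)$. As $k\to0$ the fraction tends to $\nu^2\Pi_0(\nu)/n<1$. Dominated convergence gives Eq.~(\ref{eq_cubic}) and proves (D).

A $k^3$ term corresponds to a nonoscillatory $u^{-6}$ tail of $\overline g-1$. At fixed $k/k_F$ it is proportional to $1/r_s$, so it drops out of $g=\partial(r_s\overline g)/\partial r_s$. GP set this term to zero in $\overline g$ as well as in $g$. The term comes from couplings $r_s'\lesssim k^2$, where the RPA is accepted as exact.\cite{WP} We therefore expect Eq.~(\ref{eq_cubic}) to hold for the true gas, although we have proved it only for the model.

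\section{Conclusions and future directions}
\label{sec_conc}

Equation~(\ref{eq_model}) provides spin-resolved pair functions that obey both positivity conditions and all the linear constraints at every $r_s$ and $\zeta$. Compared with the GP model, it adds reciprocal-space positivity, the parallel-spin cusp at all densities, the exact high-density limit for every polarization, and a crystalline low-density limit. It needs no spin-resolved energy as input.

The formulas are explicit but not elementary. They involve quadratures, a lattice sum, the scalar equations for $\tau$ and $L$, and the maximization in Eq.~(\ref{eq_eps}). We have not evaluated them numerically, so we make no claim about the accuracy of the trial function of Sec.~\ref{sec_trial} at intermediate densities. For spin-summed applications in that range, the variant of Sec.~\ref{sec_res}\,B is the safer choice. We have not shown that the model is smooth in $r_s$, and its low-density spin resolution is not meant to describe magnetic order. Finally, (i) and (ii) are necessary for a pair function to come from a many-electron state, but they are not sufficient in general.\cite{KLS}

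Natural next steps are to tabulate $\tau$ and $\varepsilon$, to compare with spin-resolved QMC data, and to locate the density at which the GP structure factor first becomes negative.

\appendix

\section{Estimates for the base function}
\label{app_est}

Let $k_m=\max_\sigma k_\sigma$.

\emph{Small $k$.} Take the $z$ axis along $\kv$ and put $z=p_z+k/2$, which is positive on $L_\sigma$. At fixed $z$, the section of $L_\sigma$ has area at most $2\pi kz$. Also $\kv\cdot\Qv=k(z+z')$ and $Q\ge z+z'$. For $k\le4k_m$ we have $z,z'\le3k_m$, so
\[
X_\sigma\le Ck\int_0^{3k_m}\!\!\int_0^{3k_m}\frac{zz'}{(z+z')^3}\,dz\,dz'\le C'k .
\]

\emph{Large $k$.} For $k>4k_m$, $L_\sigma$ is the whole Fermi sphere. We expand Eq.~(\ref{eq_XY}) in ${\bf P}=\pv+\pv'$. Odd orders vanish, and $\langle P^2\rangle=\frac35(k_\sigma^2+k_{\sigma'}^2)$. This gives
\begin{equation}
Y_{\sp}=\frac{8\pi\sqrt{n_\sigma n_{\sigma'}}}{k^4}\Big[1+\frac{\langle P^2\rangle}{3k^2}+O(k^{-4})\Big],\qquad
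X_\sigma=\frac{8\pi n_\sigma}{k^4}\Big[1+\frac{4\langle P^2\rangle}{3k^2}+O(k^{-4})\Big].
\end{equation}
Together with the small-$k$ estimate, this proves $X_\sigma\le Ck/(1+k)^5$.

Tails $-8\pi/k^4$ and $96\pi/k^6$ correspond to terms $x$ and $x^3$ in real space. To see this, subtract suitable multiples of $e^{-x}$ and $(1+x)e^{-x}$. What is left has a transform of order $k^{-8}$, and so is even with four continuous derivatives. Hence $g^{(1)}_{\ud}$ has slope 1 at the origin. The function $g^{(1)}_{\sigma\sigma}$ has slope 0 and cubic coefficient $k_\sigma^2/10$.

\emph{On-top value.} For equal spins, substitute $\kv\to-\Qv$ at fixed $\pv,\pv'$. This exchanges $|\pv+\kv|$ with $|\pv'+\kv|$ and $k$ with $Q$, and leaves $\kv\cdot\Qv$ unchanged. Thus $\int X_\sigma\,d^3k=\int Y_{\sigma\sigma}\,d^3k$, which means $g^{(1)}_{\sigma\sigma}(0)=0$.

\emph{Remainder.} Equations~(\ref{eq_RPA}) and~(\ref{eq_base}) give
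\begin{equation}
\sqrt{n_\sigma n_{\sigma'}}\,\hat f_{\sp}=\frac{1}{\pi\sqrt{n_\sigma n_{\sigma'}}}\int_0^\infty v\,\Pi_\sigma\Pi_{\sigma'}\frac{v\Pi}{1+v\Pi}\,d\omega-\delta_{\sp}\frac{r_s^3X_\sigma}{k^4+r_s^2}.
\end{equation}
The Lindhard function obeys $\Pi(k,\omega)\le\Pi(k,0)\le C/(1+k)^2$ and $\int_0^\infty\Pi\,d\omega\le Ck/(1+k)$. For $r_s\le1$ it follows that
\begin{equation}
|\hat f_{\sp}|\le\frac{Cr_s}{k(1+k)^3}\min\Big\{1,\frac{r_s}{k^2(1+k)^2}\Big\},\qquad
\int_0^\infty|\hat f_{\sp}|\,k^2(1+k^4)\,dk\le C'r_s^2\ln\frac2{r_s}.
\end{equation}
For larger $r_s$ the last integral is still finite. This proves the properties of $f_{\sp}$ stated after Eq.~(\ref{eq_split}), and with them Eq.~(\ref{eq_taylor}).

\section{Energy of the damped lattice}
\label{app_lat}

Let $\langle\cdot\rangle_\kappa$ be the average over $\kv$ with the probability density $\hat D_\kappa/(2\pi)^3$. For $0<a\le\frac12$, evaluating the energy in reciprocal space gives
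\begin{equation}
W(\kappa,a)=2\pi n\sum_{\Gv\ne0}\left\langle\frac{F(a|\Gv+\kv|)^2}{|\Gv+\kv|^2}\right\rangle_\kappa-\frac{3}{5a}.
\label{eq_Wk}
\end{equation}
The terms are $O(G^{-6})$, so $W$ is continuous down to $\kappa=0$. There Eq.~(\ref{eq_Wk}) is the standard expression for a lattice of nonoverlapping uniform balls,\cite{LN} $W(0,a)=U_M+\frac3{10}a^2$.

By Newton's theorem, $1/x-\rho_a*(1/x)$ is nonnegative and vanishes for $x\ge2a$. In particular it vanishes at every $\Rv\ne0$. Its integral is $4\pi a^2/5$. Therefore
\begin{equation}
W(\kappa,a)-W(\kappa,0)=\frac n2\int D_\kappa\Big(\frac1x-\rho_a*\frac1x\Big)d^3x .
\end{equation}
This lies between 0 and $\frac3{10}a^2$, and tends to $\frac3{10}a^2$ as $\kappa\to0$. The first two statements of Eq.~(\ref{eq_W}) follow.

For the third, let $a\to0$ in $W(\kappa,a)-W(0,a)$. The second derivatives of $F(ak)^2/k^2$ are $O(k^{-4})$ uniformly in $a$, and $\langle\kv\rangle_\kappa=0$. The terms of the difference are thus uniformly $O(G^{-4})$, and the limit can be taken term by term:
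\begin{equation}
W(\kappa,0)-U_M=2\pi n\sum_{\Gv\ne0}\Big[\big\langle|\Gv+\kv|^{-2}\big\rangle_\kappa-G^{-2}\Big].
\end{equation}
Every term is positive, because $\nabla^2k^{-2}=2k^{-4}>0$ and the radial average is taken over a ball that excludes the singularity.

\section{The two limits of the Gori-Giorgi--Perdew model}
\label{app_GP}

In this Appendix the symbols are those of Secs.~III and~IV of Ref.~\onlinecite{GP}, with $y=k_Fu$ and $q=k/k_F$.

\emph{Low density.} Take $\zeta=0$ and $t=\sqrt d\,y$. At large $v$, $\overline f_1(v)\simeq a_3/v^2$, with $a_3/\kappa^3=9/4$. The $y^{-4}$ tails of exchange and correlation cancel, and $\overline g_{xc}-1$ tends to
\begin{align}
h_\infty(y)={}&\frac{9}{4y^4}\Big[e^{-A_xy^2}\sum_{j=0}^3\frac{(A_xy^2)^j}{j!}-e^{-t^2}\sum_{j=0}^2\frac{t^{2j}}{j!}\Big]\nonumber\\
&+e^{-D_xy^2}(B_x+C_xy^2+E_xy^4+F_xy^6)+e^{-t^2}\sum_{j=0}^5\tilde c_{j+1}t^j .
\label{eq_hinf}
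\end{align}
Since $|\overline f_1(v)|\le C/v^2$, the structure factor converges too, by dominated convergence.

The short-range conditions of the model give $\tilde c_1=-\frac12$, $\tilde c_2=0$, and $\tilde c_3=-\frac12-\frac1{10d}$. The condition that fixes $d=0.131707$ gives $\tilde c_4=0$. Define
\[
I_m=\int_0^\infty e^{-t^2}\sum_{j=0}^5\tilde c_{j+1}t^{j+m}\,dt .
\]
The normalization and plasmon equations of the model tend to
\[
I_2=-\tfrac{27}{32}\sqrt\pi\,d^2,\qquad I_4=\tfrac{135}{64}\sqrt\pi\,d^2 .
\]
They make the constant and $q^2$ terms of the limiting structure factor vanish, so that
\[
\overline S^{\,\rm GP}_\infty=\frac{M_6}{90\pi}\,q^4+O(q^6),\qquad M_6=\int_0^\infty h_\infty y^6\,dy .
\]

The recurrence for the gamma function eliminates $\tilde c_5$ and $\tilde c_6$:
\begin{equation}
I_6=\tfrac{17}2I_4-14I_2+\tfrac{\sqrt\pi}{16}(20\tilde c_1+9\tilde c_3)+\tfrac32\tilde c_2+\tfrac12\tilde c_4=-1.449 .
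\end{equation}
The published exchange parameters are $A_x=0.77$, $B_x=-0.5$, $C_x=-0.0801686$, $D_x=0.360337$, $E_x=0.00928948$, and $F_x=-0.000181455$. The first term of Eq.~(\ref{eq_hinf}) contributes to $M_6$ the amount
\[
\frac94\left[\frac{\Gamma(11/2)}{18A_x^{3/2}}-\frac{\Gamma(9/2)}{6d^{3/2}}\right]=-81.6 .
\]
The second contributes $-28.9$, and the third $d^{-7/2}I_6=-1747$. Hence $M_6\simeq-1858$, which is Eq.~(\ref{eq_neg}). The sign does not depend on a small residual value of $\tilde c_4$ left by the fit for $d$: it would change only if $\tilde c_4$ exceeded 3.

\emph{High density.} As $r_s\to0$ at fixed $y$, the long-range term is $O(r_s)$. So are $c_1$, $c_2$, $c_3$, $AS(\alpha)$, and $AP(\alpha)$. Since $\overline f_1(0)=-4c_0(0)$ and $\alpha\propto\sqrt{r_s}$, we have $R(\alpha)=2c_0(0)\ln r_s+O(1)$. Using $\kappa=3(9\pi/4)^{-2/3}$,
\begin{equation}
AR(\alpha)-E=\frac{2d}{\kappa\phi^2}\,[\phi^3c_0(0)-c_0(\zeta)]\,r_s\ln r_s+O(r_s).
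\end{equation}
This combination enters $c_4$, $c_5$, and $c_6$ with nonzero constant coefficients, which gives the term~(\ref{eq_log}).

\end{document}
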